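# Dynamics theory of deformable solids with Berry curvature: a covariant self-consistent set of equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed set of equations for a crystal under finite time-dependent deformation, its quasiparticles and the electromagnetic field. The bands may carry arbitrary Berry curvature in quasimomentum and strain, including nonzero Chern numbers and Weyl points. The set consists of a kinetic equation on the whole Brillouin zone, Maxwell's equations with nonlinear constitutive relations, and the equation of elasticity. It conserves charge and an explicit symmetric energy-momentum tensor and obeys an $H$-theorem, with collisions and without expansion in velocity, strain, gradients or curvature. The force exerted by the quasiparticles is found for an arbitrary distribution function. The conservation laws fix it uniquely through third order in the gradients. Pushkarov's equations are the nonrelativistic limit for zero curvature and linear constitutive relations.

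## 1. Introduction

Two difficulties stand in the way of a closed theory of a deforming conductor. The first is that the dispersion law does not determine the motion of a quasiparticle. The Bloch function also changes with quasimomentum and strain. Its Berry curvature modifies the velocity, the force and the density of states already at first order in the gradients [1,2].

The second concerns the reaction of the quasiparticles on the lattice. The classical method finds the stress by requiring that energy conservation follow from the other equations. Part of the Berry stress does no work, so this method cannot detect it.

For bands without curvature, the linear theory is reviewed in [3]. Andreev and Pushkarov [4] obtained a nonlinear theory of metals by introducing lattice coordinates and a quasimomentum with a fixed period. Pushkarov [5] extended it to media with displacement currents and strain-dependent permeabilities. His set of equations assumes linear constitutive relations and treats the fields to first order in $v/c$.

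Later work that includes curvature falls into two groups. In the first, the motion of the lattice is prescribed. The most complete treatment is that of Dong and Niu [6]. They give the one-electron equations at finite strain, to first order in strain gradient, strain rate and acceleration, and the electronic stress in the spatially homogeneous case. Currents for general phase-space curvature are derived in [7,8], and interactions on a rigid lattice in [9,10].

In the second group the lattice responds, but under restrictions. Filled bands are described by topological actions and a Hall viscosity [11,12]. In Weyl metals, a Boltzmann equation with Berry curvature has been coupled to linear elasticity through a deformation-potential drag force [13]. We know of no nonlinear closed set that contains the curvature and conserves energy and momentum. Combining the new kinetic equation with the old stress does not give one, as we show in Sec. 4.

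Here we construct such a set. The construction also removes the expansion in $v/c$ and the linearity of the constitutive relations. It admits mean-field interactions and treats the lattice charge as part of the closed system.

Several tools are borrowed. They are the invariant quasimomentum [4], relativistic material coordinates [14], the Liouville measure as a power of a two-form [7,8,15], and the derivation of sources by varying particle actions [16]. The new results are the force (20), the closed set (25) with its conservation laws, and the uniqueness of that force.

Sec. 2 introduces the variables, and Sec. 3 gives the kinetic equation. In Sec. 4 we derive the full set and prove its properties. The Appendices contain the metric variations and the extensions to Weyl points and to collisions with side jumps.

## 2. Notation

We put $\hbar=c=1$ and use Heaviside units. The space-time metric $G_{\mu\nu}$, of signature $(-+++)$, is prescribed. It is kept arbitrary because its variation defines the stress. Indices $\mu,\nu$ refer to space-time and $\alpha,\beta,\gamma$ to the lattice. All fields are smooth.

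A crystal without dislocations is described by three scalars $N^\alpha(x)$, which count lattice planes. Their gradients $a^\alpha_\mu=\partial_\mu N^\alpha$ define the lattice metric, which we assume positive definite, and the future-directed four-velocity $u^\mu$:

$$
g^{\alpha\beta}=G^{\mu\nu}a^\alpha_\mu a^\beta_\nu,\qquad u^\mu a^\alpha_\mu=0,\qquad u^\mu u_\mu=-1. \tag{1}
$$

The primitive vectors are $a_\alpha^\mu=g_{\alpha\beta}a^{\beta\mu}$, and

$$
\delta^\mu_\nu=a^\mu_\alpha a^\alpha_\nu-u^\mu u_\nu . \tag{2}
$$

The number of cells per unit proper volume is $n=(\det g^{\alpha\beta})^{1/2}$. The current $nu^\mu$ is dual to $dN^1\wedge dN^2\wedge dN^3$ and is therefore conserved identically.

For a scalar $X$ we write $\dot X=u^\mu\partial_\mu X$ and $\partial_\alpha X=a_\alpha^\mu\partial_\mu X$. The letter $u$ also denotes the one-form $u_\mu dx^\mu$. With $F=dA$, the co-moving fields, the lattice acceleration and the vorticity are

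$$
E_\alpha=F(a_\alpha,u),\quad B_{\alpha\beta}=F(a_\alpha,a_\beta),\quad
\dot u_\alpha=-du(a_\alpha,u),\quad W_{\alpha\beta}=du(a_\alpha,a_\beta). \tag{3}
$$

The local state of the medium is described by finitely many gauge-invariant scalars $X^I$, and $\partial_I=\partial/\partial X^I$. The basic list is

$$
X^I=(g^{\alpha\beta},\,E_\alpha,\,B_{\alpha\beta},\,\phi^a). \tag{4}
$$

The $\phi^a$ are optional internal variables, such as sublattice displacements or mean fields. The list may be enlarged by any scalars built locally from $G$, $N$, $F$, $\phi$ and their derivatives. For example, gradient corrections to the band energy require $\partial_\alpha g^{\beta\gamma}$ and $W_{\alpha\beta}$. The proofs apply to any such list.

The lattice and the field have the action

$$
S_0=\int\sqrt{-G}\,d^4x\,\big[L(X)+Qn\,u^\mu A_\mu\big], \tag{5}
$$

where $Q$ is the charge of a cell. The function $L$ is arbitrary. It contains the rest mass, the elastic energy and the Maxwell Lagrangian, with any nonlinear, anisotropic or magnetoelectric terms.

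The invariant quasimomentum $\kappa_\alpha$ ranges over the fixed torus $T^3=(\mathbb R/2\pi\mathbb Z)^3$. Each band has a charge $q$, an energy $\varepsilon(\kappa,X)$ that includes the rest energy, and a closed periodic two-form

$$
\Omega=\tfrac12\Omega^{\alpha\beta}d\kappa_\alpha\wedge d\kappa_\beta+\Omega^\alpha{}_I\,d\kappa_\alpha\wedge dX^I+\tfrac12\Omega_{IJ}\,dX^I\wedge dX^J . \tag{6}
$$

For electrons, $\Omega$ is the Berry curvature of the Bloch functions written in lattice coordinates. We do not assume that it has a global potential. The quantities $L,Q,q,\varepsilon,\Omega$ are the material input of the theory.

Angular brackets denote $\int d^3\kappa/(2\pi)^3$, summed over bands. The distribution function is always written explicitly.

## 3. Dynamics and Kinetics of Quasiparticles

In the local rest frame, the time elapsed along a displacement $dx^\mu$ is $-u_\mu dx^\mu$. The action of a quasiparticle is therefore the integral of

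$$
\theta=\kappa_\alpha dN^\alpha+\varepsilon u+qA+\mathcal A, \tag{7}
$$

where locally $d\mathcal A=\Omega$. This is the covariant form of the wave-packet action [1,6].

To compare with [4,5], put $\varepsilon=m+\varepsilon'$ and take a small lattice velocity $\mathbf v$. The first two terms of (7) then give $\mathbf p=\kappa_\alpha\nabla N^\alpha+m\mathbf v$ and $H=m+\varepsilon'+\mathbf p\cdot\mathbf v-mv^2/2$. These are the transformation laws found there.

The form $\theta$ is not periodic, but its derivative

$$
\omega=d\kappa_\alpha\wedge dN^\alpha+d(\varepsilon u)+qF+\Omega \tag{8}
$$

is a closed two-form on the whole seven-dimensional product of space-time and $T^3$. Define a vector field $V$ on this product by

$$
\omega^3/3!=i_V\,\mathrm{vol},\qquad \mathrm{vol}=\sqrt{-G}\,d^4x\,d^3\kappa . \tag{9}
$$

We choose the orientation so that $V=nu$ when only the first term of (8) is present. Then

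$$
\operatorname{div}V=0,\qquad \omega(K,V)=0\quad\text{for every vector }K. \tag{10}
$$

The first relation follows from $d\omega=0$. The second follows from $\omega(K,V)\,\mathrm{vol}=i_K(\omega^4)/4!$, because an eight-form vanishes in seven dimensions. Thus $V$ is tangent to the trajectories and carries the invariant density of states.

To find its components, substitute $dX^I=\partial_\alpha X^I dN^\alpha-\dot X^Iu$ in (8):

$$
\omega=M^\alpha{}_\beta\,d\kappa_\alpha\wedge dN^\beta+\tfrac12b_{\alpha\beta}\,dN^\alpha\wedge dN^\beta+\tfrac12\Omega^{\alpha\beta}d\kappa_\alpha\wedge d\kappa_\beta+(w^\alpha d\kappa_\alpha-e_\alpha dN^\alpha)\wedge u, \tag{11}
$$

where

$$
\begin{aligned}
M^\alpha{}_\beta&=\delta^\alpha_\beta+\Omega^\alpha{}_I\,\partial_\beta X^I,\\
w^\alpha&=\partial\varepsilon/\partial\kappa_\alpha-\Omega^\alpha{}_I\dot X^I,\\
e_\alpha&=qE_\alpha-\partial_I\varepsilon\,\partial_\alpha X^I-\varepsilon\dot u_\alpha+\Omega_{IJ}\,\partial_\alpha X^I\dot X^J,\\
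b_{\alpha\beta}&=qB_{\alpha\beta}+\varepsilon W_{\alpha\beta}+\Omega_{IJ}\,\partial_\alpha X^I\partial_\beta X^J .
\end{aligned} \tag{12}
$$

Let $\mathbf b$ and $\boldsymbol\Omega$ be the duals of $b_{\alpha\beta}$ and $\Omega^{\alpha\beta}$. Duals and vector products are formed with the permutation symbol. Then

$$
V=n\Big(\mathcal D\,u+\xi^\alpha a_\alpha+\eta_\alpha\frac{\partial}{\partial\kappa_\alpha}\Big), \tag{13}
$$

with

$$
\begin{aligned}
\mathcal D&=\det M-\boldsymbol\Omega\cdot M\mathbf b,\\
\boldsymbol\xi&=(\operatorname{adj}M)\,\mathbf w-\mathbf e\times M^T\boldsymbol\Omega-(\mathbf w\cdot\boldsymbol\Omega)\,\mathbf b,\\
\boldsymbol\eta&=(\operatorname{adj}M)^T\mathbf e+\mathbf w\times M\mathbf b-(\mathbf e\cdot\mathbf b)\,\boldsymbol\Omega .
\end{aligned} \tag{14}
$$

Indeed, $\mathcal D$ is the coefficient of $\prod_\alpha(d\kappa_\alpha\wedge dN^\alpha)$ in $\omega^3/3!$. Three factors $M$ contribute $\det M$, and one factor each of $M$, $b$ and $\Omega$ contribute the second term. Taking $K=\partial/\partial\kappa_\alpha$ and $K=a_\alpha$ in (10) gives

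$$
M\boldsymbol\xi+\boldsymbol\eta\times\boldsymbol\Omega=\mathcal D\mathbf w,\qquad
M^T\boldsymbol\eta-\boldsymbol\xi\times\mathbf b=\mathcal D\mathbf e . \tag{15}
$$

One checks (14) by substitution, using the identity $M(\mathbf x\times M^T\mathbf y)=[(\operatorname{adj}M)^T\mathbf x]\times\mathbf y$ and the same identity for $M^T$. The solution of (15) is unique where $\mathcal D\ne0$. Both (9) and (14) are polynomial in the coefficients of (11), so (14) holds everywhere.

The kinetic equation is $V(f)=C$, or explicitly

$$
\mathcal D\dot f+\xi^\alpha\partial_\alpha f+\eta_\alpha\frac{\partial f}{\partial\kappa_\alpha}=\frac Cn . \tag{16}
$$

Every coefficient is periodic in $\kappa$. For $\Omega=0$ we have $\mathcal D=1$, $\boldsymbol\xi=\partial\varepsilon/\partial\boldsymbol\kappa$ and $\boldsymbol\eta=\mathbf e+\boldsymbol\xi\times\mathbf b$. This is Eq. (41) of [5], with the bare mass in the inertial terms replaced by $\varepsilon$.

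We require of the collision term $C$ only the usual properties

$$
\langle qC\rangle=0,\qquad\langle\varepsilon C\rangle=0,\qquad\langle\sigma'(f)\,C\rangle\ge0, \tag{17}
$$

where $\sigma(f)$ is the entropy per state. For fermions, $\sigma=-f\ln f-(1-f)\ln(1-f)$. Quasimomentum need not be conserved, so impurity scattering and umklapp processes are allowed.

By (10) and (16), $\operatorname{div}(fV)=C$. The torus has no boundary, so every periodic function $h(x,\kappa)$ satisfies

$$
\nabla_\mu\langle hfV^\mu\rangle=\langle fV(h)\rangle+\langle hC\rangle . \tag{18}
$$

## 4. Conservation Laws and Dynamics Equations

We proceed in three steps. First we find the energy-momentum balance of the quasiparticles. Next we combine it with the lattice and the field to obtain the full set. Finally we examine its uniqueness and its limiting form.

The electric current, the energy current and the rate at which the quasiparticles gain quasimomentum between collisions are

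$$
j^\mu=\langle qfV^\mu\rangle,\qquad s^\mu=\langle\varepsilon fV^\mu\rangle,\qquad R_\alpha=n\langle f\eta_\alpha\rangle . \tag{19}
$$

We define the force conjugate to $X^I$ by

$$
\begin{aligned}
Y_I&=\big\langle f\,[\,u_\mu V^\mu\,\partial_I\varepsilon+\Omega(\partial_I,V)\,]\big\rangle\\
&=-n\Big\langle f\Big[\mathcal D\,\partial_I\varepsilon+\Omega^\alpha{}_I\,\eta_\alpha-\Omega_{IJ}\big(\mathcal D\dot X^J+\xi^\alpha\partial_\alpha X^J\big)\Big]\Big\rangle .
\end{aligned} \tag{20}
$$

When $X^I$ is a strain, the first term is the deformation-potential stress with the corrected density of states. The second contains the converse of the piezoelectric and magnetopiezoelectric effects [17]. The third is a Hall viscosity [12]. The fourth is a stress produced by quasiparticles moving through a strain gradient, and it is absent in a homogeneous crystal.

Now take $K=\partial/\partial x^\nu$ in (10). The four terms of (8) give

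$$
-a^\alpha_\nu V(\kappa_\alpha)+\big[u_\mu V^\mu\partial_\nu\varepsilon-u_\nu V(\varepsilon)+\varepsilon(du)_{\nu\mu}V^\mu\big]+qF_{\nu\mu}V^\mu+\partial_\nu X^I\,\Omega(\partial_I,V)=0 .
$$

Multiply by $f$, integrate over the zone and use (18) with $h=\varepsilon$. The result is

$$
Y_I\partial_\nu X^I-R_\alpha a^\alpha_\nu+F_{\nu\mu}j^\mu+(du)_{\nu\mu}s^\mu-u_\nu\nabla_\mu s^\mu=-u_\nu\langle\varepsilon C\rangle . \tag{21}
$$

This holds for any configuration of the lattice and the field, provided $f$ satisfies (16).

To obtain the reaction of the quasiparticles, vary $G$, $A$, $N$ and $\phi$ with compact support. At a fixed point $(x,\kappa)$, the form (7) changes by

$$
\delta(\varepsilon u)+\delta X^I\,i_{\partial_I}\Omega+q\,\delta A-\delta N^\alpha d\kappa_\alpha
$$

plus a total differential. This expression is periodic and does not involve the Berry potential. Contracting it with the flux $fV$ and adding the variation of (5) gives the virtual work

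$$
\mathcal W=\delta S_0+\int\sqrt{-G}\,d^4x\,\big[Y_I\delta X^I+s^\mu\delta u_\mu+j^\mu\delta A_\mu-R_\alpha\delta N^\alpha\big]. \tag{22}
$$

We do not need $\mathcal W$ to be the variation of a functional. This is what allows collisions to be included.

Integration by parts brings (22) to the form

$$
\mathcal W=\int\sqrt{-G}\,d^4x\,\big[\tfrac12T^{\mu\nu}\delta G_{\mu\nu}+\mathcal M^\mu\delta A_\mu+\Lambda_\alpha\delta N^\alpha+\Phi_a\delta\phi^a\big]. \tag{23}
$$

This defines the symmetric tensor $T^{\mu\nu}$ and the other three coefficients. The equation $\Lambda_\alpha=0$ is the quasimomentum balance of the lattice, in which $-R_\alpha$ is the recoil of the quasiparticles.

Consider the particular variation generated by a compactly supported vector field $K^\nu$:

$$
\delta G_{\mu\nu}=\nabla_\mu K_\nu+\nabla_\nu K_\mu,\quad \delta A_\mu=K^\nu F_{\nu\mu},\quad \delta N^\alpha=K^\nu a^\alpha_\nu,\quad\delta\phi^a=K^\nu\partial_\nu\phi^a .
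$$

It is a coordinate transformation combined with a gauge transformation. Hence $\delta S_0=0$, and

$$
\delta X^I=K^\nu\partial_\nu X^I,\qquad \delta u_\mu=K^\nu(du)_{\nu\mu}+\partial_\mu(K^\nu u_\nu).
$$

After one integration by parts, the bracket in (22) becomes $K^\nu$ times the left side of (21). We compare with (23) and use the fact that $K^\nu$ is arbitrary. This gives

$$
\nabla_\mu T^\mu{}_\nu=\Lambda_\alpha a^\alpha_\nu+F_{\nu\mu}\mathcal M^\mu+\Phi_a\partial_\nu\phi^a+u_\nu\langle\varepsilon C\rangle . \tag{24}
$$

We can now state the main result. *The full set of equations for $f$, $A_\mu$, $\phi^a$ and $N^\alpha$ is*

$$
V(f)=C,\qquad\mathcal M^\mu=0,\qquad\Phi_a=0,\qquad a^\nu_\alpha\nabla_\mu T^\mu{}_\nu=0 . \tag{25}
$$

*For any material data of Sec. 2 and any collision term obeying (17), every smooth solution satisfies*

$$
\nabla_\mu(j^\mu+Qnu^\mu)=0,\qquad\nabla_\mu T^{\mu\nu}=0,\qquad\nabla_\mu\langle\sigma(f)V^\mu\rangle\ge0 . \tag{26}
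$$

The first relation is (18) with $h=q$. It follows from the kinetic equation alone, so the field equations are compatible with it.

For the second, (17) and (25) reduce (24) to $\nabla_\mu T^\mu{}_\nu=\Lambda_\alpha a^\alpha_\nu$. Contraction with $u^\nu$ gives energy conservation. Contraction with $a^\nu_\alpha$ shows that the last of Eqs. (25) is equivalent to $\Lambda_\alpha=0$. Since $T^{\mu\nu}$ is symmetric, angular momentum is also conserved in flat space.

The third relation follows from $\operatorname{div}(\sigma V)=\sigma'(f)\,C$ and (17). This completes the proof.

For the basic list (4), all terms are explicit. Put $Z_I=\partial_IL+Y_I$ and name its components by

$$
Z_I\delta X^I=Z_{\alpha\beta}\,\delta g^{\alpha\beta}+D^\alpha\delta E_\alpha-\tfrac12H^{\alpha\beta}\delta B_{\alpha\beta}+Z_a\delta\phi^a . \tag{27}
$$

This relation contains the constitutive laws, including the polarization and magnetization of the carriers. Appendix 1 shows that $\Phi_a=Z_a$, and that $\mathcal M^\mu=0$ is Maxwell's equation

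$$
\nabla_\nu\Big[D^\alpha(u^\mu a_\alpha^\nu-a^\mu_\alpha u^\nu)+H^{\alpha\beta}a^\mu_\alpha a^\nu_\beta\Big]=j^\mu+Qnu^\mu . \tag{28}
$$

It also gives

$$
T^{\mu\nu}=\mathcal E\,u^\mu u^\nu+\mathcal S^\alpha(a_\alpha^\mu u^\nu+u^\mu a^\nu_\alpha)+(Lg_{\alpha\beta}-2Z_{\alpha\beta})\,a^{\alpha\mu}a^{\beta\nu}, \tag{29}
$$

where

$$
\mathcal E=D^\alpha E_\alpha-L+n\langle f\mathcal D\varepsilon\rangle,\qquad
\mathcal S^\alpha=H^{\alpha\beta}E_\beta+n\langle f\varepsilon\,\xi^\alpha\rangle . \tag{30}
$$

Interactions between quasiparticles enter through $\phi^a$. For example, let $\varepsilon$ contain $\phi^a\tau_a(\kappa)$, let $L$ contain $\frac12(U^{-1})_{ab}\phi^a\phi^b$, and let $\Omega$ not involve $\phi$. Then $Z_a=0$ gives $\phi^a=U^{ab}n\langle f\mathcal D\tau_b\rangle$. This is a Fermi liquid with Landau function $\tau_a(\kappa)U^{ab}\tau_b(\kappa')$.

The kinetic equation has the expected equilibrium states. Suppose that the flow of $K=\beta(x)u$ preserves the scalars $X^I$ and the one-form $u$, as in a crystal at rest or in steady rigid rotation. Suppose also that $d\zeta=q\beta E_\alpha dN^\alpha$ for some function $\zeta(x)$. The first and last terms of (8) vanish on $K$, and Cartan's formula gives $i_Kd(\varepsilon u)=d(\beta\varepsilon)$. Therefore

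$$
i_K\omega=d(\beta\varepsilon-\zeta). \tag{31}
$$

By (10), the Fermi function of $\beta\varepsilon-\zeta$ is constant along $V$, for any curvature.

We turn to uniqueness. Keep the transport quantities (19), but replace $Y_I$ by $Y_I+\Delta Y_I$. The derivation of (24) then produces the extra term $-\Delta Y_I\partial_\nu X^I$ on its right side. The modified equations $\Lambda_\alpha=\mathcal M^\mu=\Phi_a=0$ conserve energy and momentum precisely when

$$
\Delta Y_I\,\partial_\nu X^I=0,\qquad \nu=0,1,2,3. \tag{32}
$$

*If $\Delta Y_I$ is a polynomial in the gradients $\partial_\nu X^J$, and (32) holds for all values of these gradients regarded as independent variables, then $\Delta Y_I$ has no terms of degree below four.*

To prove this, note that each homogeneous part of $\Delta Y_I$ satisfies (32) separately. Let $P_I$ be a part of degree at most three. Each of its monomials omits at least one of the four rows $\nu$ of the matrix $\partial_\nu X^J$. It therefore suffices to show that $P_I$ vanishes whenever one row is zero.

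Fix $I$ and set that row equal to $t\,\delta^J_I$, leaving the other rows arbitrary. The corresponding equation (32) reads $tP_I=0$. So $P_I=0$ for $t\neq0$, and by continuity also for $t=0$. This proves the statement.

The degree four cannot be raised. If there are at least five variables $X^I$, contracting an antisymmetric five-index tensor with $dX^J\wedge dX^K\wedge dX^L\wedge dX^M$ gives a nonzero solution of (32).

Energy conservation by itself is only the component of (32) along $u$. It leaves free every term $\Delta Y_I=c_{IJ}\dot X^J$ with antisymmetric $c_{IJ}$. This is why the method of [4,5] cannot determine (20).

Nor may the curvature terms in (20) be dropped. Suppose only the deformation-potential term is kept. Energy is then created at the rate $\Delta Y_I\dot X^I$, with $\Delta Y_I=-\langle f\,\Omega(\partial_I,V)\rangle$. At an event where $\partial_\alpha X^I$, $\dot u_\alpha$ and $\mathbf b$ vanish, this rate equals

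$$
n\langle fq\,\Omega^\alpha{}_I\rangle\,E_\alpha\dot X^I . \tag{33}
$$

Its magnitude is the entire work done by the field on the Berry part of the piezoelectric current.

Finally we recover the equations of [5]. Put $\Omega=0$, $\varepsilon=m+\varepsilon'(\kappa,g)$ and

$$
L=-M_0n-E_0(g)+\tfrac12\epsilon(g)\,\mathbf E^2-\frac{\mathbf B^2}{2\mu(g)} . \tag{34}
$$

Here $M_0$ is the mass of a cell, $\mathbf E^2=g^{\alpha\beta}E_\alpha E_\beta$ and $\mathbf B^2=\frac12B_{\alpha\beta}B^{\alpha\beta}$. For any function $h(g)$, write $h_{ik}=2a^\alpha_ia^\beta_k\,\partial h/\partial g^{\alpha\beta}$. In the local rest frame, the last term of (29) is

$$
\begin{aligned}
t_{ik}={}&(E_0)_{ik}-E_0\delta_{ik}+n\langle f\varepsilon_{ik}\rangle\\
&-\epsilon E_iE_k-\tfrac12(\epsilon_{ik}-\epsilon\delta_{ik})\mathbf E^2-\mu H_iH_k-\tfrac12(\mu_{ik}-\mu\delta_{ik})\mathbf H^2 .
\end{aligned} \tag{35}
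$$

Let $\rho$ be the total mass density and $\mathbf j_0'$ the mass current relative to the lattice. For small $v$, keep only rest mass in the terms of (29) that contain the lattice velocity. Then

$$
T^{0i}=\rho v_i+j'_{0i}+(\mathbf E\times\mathbf H)_i,\qquad
T^{ik}=\rho v_iv_k+v_ij'_{0k}+v_kj'_{0i}+t_{ik}.
$$

The momentum equation becomes Eq. (91) of [5], with the electromagnetic stress given by Eq. (89) there. No compensating term for the lattice charge is needed, because that charge is contained in (5).

## 5. Conclusion

Equations (16), (28) and the momentum equation for the tensor (29), together with $Z_a=0$, form a closed nonlinear theory of a deformable crystal whose bands carry Berry curvature. The conservation laws (26) hold exactly, at any lattice velocity and for any distribution function. The force (20) is the term that closes the system, and the balance laws leave no freedom in it below fourth order in the gradients. The Appendices extend these conservation laws to gradient-dependent band energies, Weyl points and side jumps.

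Exactness here is a property of the equations for given material data. Their accuracy for a real crystal is that of the quasiparticle approximation used to compute the data. We have not treated dislocations or bands that are degenerate throughout the zone. We also make no claim about the initial-value problem. The curvature terms raise the order of the time derivatives in the lattice equation, and (16) can be solved for $\dot f$ only where $\mathcal D\neq0$.

## Appendix 1

Let $\delta G_{\mu\nu}=h_{\mu\nu}$, with $N$, $A$ and $\phi$ fixed. Write $h_{uu}=h_{\mu\nu}u^\mu u^\nu$ and $h_{\alpha u}=h_{\mu\nu}a^\mu_\alpha u^\nu$. The direction of $u^\mu$ does not depend on the metric, so its normalization gives

$$
\delta u^\mu=\tfrac12h_{uu}u^\mu,\qquad\delta u_\mu=h_{\mu\nu}u^\nu+\tfrac12h_{uu}u_\mu . \tag{A1.1}
$$

Varying $a^\mu_\alpha a^\beta_\mu=\delta_\alpha^\beta$ and $a^\mu_\alpha u_\mu=0$ gives $\delta a^\mu_\alpha=h_{\alpha u}u^\mu$. Consequently

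$$
\delta g^{\alpha\beta}=-h_{\mu\nu}a^{\alpha\mu}a^{\beta\nu},\qquad
\delta E_\alpha=\tfrac12h_{uu}E_\alpha,\qquad
\delta B_{\alpha\beta}=h_{\beta u}E_\alpha-h_{\alpha u}E_\beta . \tag{A1.2}
$$

The density $\sqrt{-G}\,nu^\mu$ is independent of the metric. The integrand of (22) is therefore

$$
\tfrac12LG^{\mu\nu}h_{\mu\nu}-Z_{\alpha\beta}a^{\alpha\mu}a^{\beta\nu}h_{\mu\nu}+\tfrac12(D^\alpha E_\alpha-u_\mu s^\mu)h_{uu}+(H^{\alpha\beta}E_\beta+s^\mu a^\alpha_\mu)h_{\alpha u}.
$$

Using (2) and (13) gives (29) and (30).

Now vary $A$. The field terms in (27) equal $-\frac12\mathcal H^{\mu\nu}\delta F_{\mu\nu}$, where $\mathcal H^{\mu\nu}$ is the bracket in (28). Integration by parts gives (28). Variation of $\phi^a$ gives $\Phi_a=Z_a$.

Suppose next that the list is enlarged by the gradients $\partial_\alpha X^I$ of the basic variables and by $W_{\alpha\beta}$. Then (27) acquires the terms $Z_I^\alpha\,\delta(\partial_\alpha X^I)-\frac12\Sigma^{\alpha\beta}\delta W_{\alpha\beta}$. At fixed $N$,

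$$
\delta(\partial_\alpha X^I)=\partial_\alpha\delta X^I+h_{\alpha u}\dot X^I,\qquad
\delta W_{\alpha\beta}=(d\,\delta u)(a_\alpha,a_\beta)+h_{\alpha u}\dot u_\beta-h_{\beta u}\dot u_\alpha .
$$

After integration by parts, the preceding formulas hold with three changes:

- $Z_I$ is replaced by $Z_I-\nabla_\mu(Z^\alpha_Ia^\mu_\alpha)$.
- $s^\nu$ is replaced by $s^\nu+\nabla_\mu(\Sigma^{\alpha\beta}a^\mu_\alpha a^\nu_\beta)$ in the integrand above.
- $Z^\alpha_I\dot X^I-\Sigma^{\alpha\beta}\dot u_\beta$ is added to $\mathcal S^\alpha$.

## Appendix 2

At a Weyl point the curvature of each band is singular, and (18) fails for the bands separately. We remove the singularity by joining the two bands. A related joining of eigenstate manifolds through diabolic points is used in [18] to study the quantum metric.

Let the band data come from a Hermitian matrix that depends smoothly on $(\kappa,X)$. Assume that its only degeneracies are conical crossings of two levels. Near such a crossing, choose a smooth orthonormal basis of the sum of the two eigenspaces. In this basis the matrix is $\varepsilon_0+\mathbf d\cdot\boldsymbol\sigma$, with $\det(\partial\mathbf d/\partial\kappa)\ne0$. Thus $\mathbf d$ can replace $\kappa$ as a local coordinate.

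Let $\mathcal K_X$ be the set of pairs consisting of a point $\kappa$ and an eigenline at that point. A line with spin direction $\mathbf l\in S^2$ is an eigenline exactly when

$$
\mathbf d=\lambda\,\mathbf l\quad\text{for some real }\lambda, \qquad\text{and then}\quad \varepsilon=\varepsilon_0+\lambda . \tag{A2.1}
$$

So $(\lambda,\mathbf l)$ are coordinates on $\mathcal K_X$ near the crossing. The regions $\lambda>0$ and $\lambda<0$ are the upper and lower bands.

In these coordinates, $\kappa$, $\varepsilon$ and the projector on the eigenline are smooth through $\lambda=0$. Hence $\Omega$ is smooth and closed there. Since $d^3d=\lambda^2\,d\lambda\,d^2l$, the orientations of the two bands agree. Thus $\mathcal K_X$ is a compact oriented manifold without boundary that depends smoothly on $X$, and $\omega$ is smooth.

For $X$ in a small neighbourhood, identify these manifolds with a fixed one. Let $y$ be coordinates on it, and replace $d^3\kappa$ by a smooth volume $d^3y$ in (9) and in the brackets. We require $f$ and $C$ to be smooth on this manifold. For $f$ this holds, for example, if it is independent of $\kappa$ and of the band near each crossing.

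Equations (10) and (18) then hold as before. The derivative $\partial_I$ is now taken at fixed $y$, so $\kappa$ depends on $X$. The derivation of (21) gives

$$
Y_I=\big\langle f\,[\,V(N^\alpha)\,\partial_I\kappa_\alpha+u_\mu V^\mu\partial_I\varepsilon+\Omega(\partial_I,V)\,]\big\rangle . \tag{A2.2}
$$

A different identification changes $\partial_I$ by a vector $K$ tangent to $\mathcal K_X$. It changes the integrand by $f\,\omega(K,V)$, which is zero. Away from $\lambda=0$ we may take $y=\kappa$, and (A2.2) becomes (20).

Consequently the integrals (19) and (20) converge absolutely, and (21), (24) and (26) hold without additional terms. This includes the case of nodes that move with the strain.

The chiral anomaly is the flux through the sphere $\lambda=0$. For a $2\times2$ matrix, $\Omega$ is $\pm\frac12$ times the area form of $\mathbf l$. On that sphere $\omega=\omega_w+\Omega$, where

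$$
\omega_w=d\kappa^w_\alpha\wedge dN^\alpha+d(\varepsilon_wu)+qF
$$

is built from the position and energy of the node. Hence $\omega^3/3!=\frac12\omega_w^2\wedge\Omega$ there. If $f=f_w(x)$ on the sphere, the transfer rate between the bands is $\pm f_w\,\mathbf e_w\cdot\mathbf b_w/4\pi^2$. Here $\mathbf e_w$ and $\mathbf b_w$ are the electric and magnetic parts of $\omega_w$ in an orthonormal frame. This is the known rate [19], with the strain-induced and inertial fields included.

This argument establishes the balance laws. It does not make the semiclassical approximation accurate at the node. Corrections to $\varepsilon$ that diverge there, such as the orbital moment, must be cut off smoothly.

## Appendix 3

A collision may displace the particle [20], and such jumps contribute to the currents [21]. We show how to include them for one fermion band with $0<f<1$.

Let a transition $\kappa\to\kappa'$ have net rate $r$, displace the particle by $z^\alpha a_\alpha$, and deliver an impulse $\chi_I$ conjugate to $X^I$. The quantities $z$ and $\chi$ are given scattering data. They and $r$ are odd under $\kappa\leftrightarrow\kappa'$. Primes denote values at $\kappa'$, and $\langle\!\langle\cdot\rangle\!\rangle$ denotes half the double integral over the zone. Put

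$$
C=-\int\frac{d^3\kappa'}{(2\pi)^3}\,r,\qquad
\mathcal J^\alpha=\frac12\int\frac{d^3\kappa'}{(2\pi)^3}\,rz^\alpha,\qquad
\Upsilon_I=\langle\!\langle r\chi_I\rangle\!\rangle .
$$

With $\mathcal J=\mathcal J^\alpha a_\alpha$, the kinetic equation is $\operatorname{div}(fV+\mathcal J)=C$. Charge is conserved because $r$ is odd.

Replace $fV$ by $fV+\mathcal J$ in $j^\mu$, $s^\mu$ and $Y_I$. Add $\Upsilon_I$ to $Y_I$, and add $\langle b_{\alpha\beta}\mathcal J^\beta\rangle+\Upsilon_I\partial_\alpha X^I$ to $R_\alpha$. By (11),

$$
\omega(\partial_\nu,\mathcal J)=a^\alpha_\nu b_{\alpha\beta}\mathcal J^\beta+u_\nu e_\beta\mathcal J^\beta .
$$

Repeating the derivation of (21), we find that its right side becomes $-u_\nu\langle\!\langle r\Delta\rangle\!\rangle$, where

$$
\Delta=\varepsilon'-\varepsilon-\tfrac12z^\alpha(e_\alpha+e'_\alpha)+\chi_I\dot X^I . \tag{A3.1}
$$

Thus $\nabla_\mu T^{\mu\nu}=0$ still holds if $r$ is supported on $\Delta=0$.

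Let $\psi=\ln[(1-f)/f]$ and choose

$$
r=P\,\delta(\Delta)\,\frac{f-f'}{\psi'-\psi}\,\mathcal B,\qquad
\mathcal B=\psi'-\psi+\tfrac12z^\alpha\partial_\alpha(\psi+\psi'), \tag{A3.2}
$$

with a symmetric transition probability $P\ge0$. For $z=\chi=0$ this is the usual elastic collision integral. Multiplying the kinetic equation by $\psi=d\sigma/df$ and integrating gives

$$
\nabla_\mu\langle\sigma V^\mu+\psi\mathcal J^\mu\rangle=\langle\psi C+\mathcal J^\alpha\partial_\alpha\psi\rangle=\langle\!\langle r\mathcal B\rangle\!\rangle\ge0,
$$

because $(f-f')/(\psi'-\psi)>0$. In equilibrium, $\dot X^I=0$ and (31) gives $\partial_\alpha\psi=-\beta e_\alpha$. Then $\mathcal B=\beta\Delta$, and $r$ vanishes exactly.
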